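\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{algos}{Algorithms 1 and 3}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rsc}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\sadj}{\diamond}

\title{Scalar Products of D-finite Symmetric Functions:\\
A Short Proof of Termination and Correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chyzak, Mishna, and Salvy gave algorithms that compute differential
equations for the scalar product of two D-finite symmetric series. They
derived termination and correctness from the closure properties of
holonomic modules. We prove their theorem by a single dimension count,
without using any theorem on D-modules. The key step is a variant of
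Joseph's commutator argument for Bernstein's inequality. The count also
bounds in advance the degree of the monomials that the algorithms have to
examine, which the original proof did not do.
\end{abstract}

\section*{Introduction}

A power series is D-finite if its partial derivatives of all orders span a
finite-dimensional space over the rational functions. Such a series can be
stored and manipulated through a finite system of linear differential
equations. Gessel~\cite{Gessel} carried this notion over to symmetric
functions. Building on Lipshitz's theorem on diagonals~\cite{Lipshitz}, he
showed that the scalar product of two D-finite symmetric series, one of
which involves finitely many power sums, is D-finite in the remaining
parameters. The generating series of regular graphs of any fixed valency
is an instance.

Chyzak, Mishna, and Salvy~\cite{CMS} turned this result into algorithms.
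Perfect matchings give the smallest illustration of their method. They are
counted by $\rsc FG$ with $F=\exp(p_1^2/2)$ and $G=\exp(tp_1)$. The series
$F$ is annihilated by $\partial_{p_1}-p_1$, whose adjoint is
$p_1-\partial_{p_1}$, and $G$ is annihilated by $\partial_{p_1}-t$ and
$\partial_t-p_1$. In the sum
\[
(p_1-\partial_{p_1})+(\partial_{p_1}-t)+(\partial_t-p_1)=\partial_t-t,
\]
both $p_1$ and $\partial_{p_1}$ have disappeared, and what is left
annihilates $\rsc FG=\exp(t^2/2)$. In general, the algorithms list more and
more operators of these two kinds and look for such cancellations by
Gaussian elimination. The main theorem of~\cite{CMS} asserts that the
search always succeeds. This does not follow from Gessel's result, because
an equation of the scalar product need not arise from a cancellation.

The proof in~\cite[Section~7]{CMS} passes from D-finite series to holonomic
modules. It relates the symmetric adjunction to integration by a Fourier
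transform, and invokes the preservation of holonomy under external tensor
products, inverse images, and integration. The resulting module is then
presented as a quotient, and a filtration argument for each algorithm
connects this quotient with the computation. No bound on the length of the
search is obtained.

Later work has concentrated on speed. Chyzak and Mishna~\cite{CM} use
reductions, with no guarantee of termination. Brochet, Chyzak, and
Lairez~\cite{BCL} treat regular graphs by integrating a holonomic module,
and rely on the classical finiteness theorem for such
integrals~\cite[Chapter~1, Theorem~6.1]{Bjork}. Evnin~\cite{Evnin} treats
exponentials of polynomials by commutative Gr\"obner bases, under conditions
on the critical points. Chen, Chyzak, Ma, and Zhu~\cite{CCMZ} bound the size
of equations for diagonals; like Gessel's theorem, this concerns the series
and not the space in which the algorithms search.

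The proof given here needs only the Leibniz rule and linear algebra. In
$n$ power sums, the operators of degree at most $d$ send each of $F$ and $G$
into a space of dimension $O(d^n)$. The bilinear forms on these two spaces
therefore have dimension $O(d^{2n})$. On the other hand, each expression
that survives the elimination provides as many independent bilinear forms as
there are operators of degree at most $d/2$, and this number has order
$d^{2n}$. Hence only boundedly many expressions survive.

The ingredients have the following origins. The algorithms and their two
auxiliary sets of derivations are from~\cite{CMS}. The growth estimate of
Lemma~\ref{lem:growth} is the standard common-denominator argument of
Bernstein~\cite{Bernstein} and Lipshitz~\cite{Lipshitz}; see also
\cite{Takayama,CKK}. The induction in Lemma~\ref{lem:comm} is adapted from
Joseph's proof of Bernstein's inequality~\cite[Section~9.4]{Coutinho}. The
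finiteness that it yields is, qualitatively, a classical fact about
holonomic modules. Our contribution is to run Joseph's induction on several
linear forms at once, directly in the space where the elimination takes
place. It then gives an upper bound on a dimension, and this bound replaces
all the closure theorems above.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:alg}
recalls the algorithms. The theorem is stated and proved in
Section~\ref{sec:proof}. Section~\ref{sec:concl} contains complements on
which that proof does not depend.

\section{D-finite Series and Their Scalar Product}\label{sec:prelim}

\subsection{Differential operators}

Let $K$ be a field of characteristic~$0$, let $p=(p_1,\dots,p_n)$ be the
power sums that occur in the input, and let $t=(t_1,\dots,t_k)$, $k\ge1$, be
parameters. We write $W_p$ and $W_{p,t}$ for the Weyl algebras over $K$ in
the indicated variables, and set
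\[
L=K(t),\qquad A=L\otimes_KW_p,\qquad W=L\otimes_{K[t]}W_{p,t}.
\]
The operators of $W$ that are free of $p$ and $\partial_p$ form the
subalgebra $W_t(t)$. Coefficients from $L$ are always written on the left,
so that $W$ is an $L$-vector space with basis the monomials
$p^\mu\partial_p^\nu\partial_t^\beta$. The \emph{degree} is the total degree
in $p,\partial_p,\partial_t$, and a subscript ${\le}\,d$ denotes the elements
of degree at most~$d$. Dimensions are over $L$ unless stated otherwise. Thus
$\dim A_{\le d}=\binom{d+2n}{2n}$.

On the monomials of $A$, the maps $a\mapsto[\partial_{p_i},a]$ and
$a\mapsto[a,p_i]$ act as formal differentiation with respect to $p_i$ and to
$\partial_{p_i}$. So they lower the degree, and an element killed by all of
them lies in~$L$.

\subsection{Scalar product and adjunction}

For $u=\sum u_\lambda(t)p_\lambda$ and $v=\sum v_\lambda(t)p_\lambda$ in
$K[[t,p]]$, the scalar product is
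$\rsc uv=\sum_\lambda z_\lambda u_\lambda v_\lambda$, where
$z_\lambda=\prod_i i^{\mu_i}\mu_i!$ if $p_\lambda=p^\mu$. The adjunction
$\sadj$ is the $L$-linear anti-automorphism of $A$ given by
$p_i^\sadj=i\partial_{p_i}$ and $\partial_{p_i}^\sadj=p_i/i$. It is an
involution that permutes the monomials up to non-zero constants and
preserves the degree.

We say that $\rsc FG$ is \emph{well defined} if the sum $\rsc uv$ converges
in $K[[t]]$ for all $u\in W_{p,t}\cdot F$ and $v\in W_{p,t}\cdot G$. This is
automatic when $G\in K[p][[t]]$. The proof in~\cite{CMS} uses the same
convention, since it evaluates all these products, and
Section~\ref{sec:conv} shows that it cannot be dropped. On such $u$ and $v$
the scalar product is $K[t]$-bilinear, and termwise comparison gives
\begin{equation}\label{eq:rules}
\rsc{a\cdot u}{v}=\rsc{u}{a^\sadj\cdot v}\quad(a\in W_p),\qquad
\partial_{t_i}\cdot\rsc uv=\rsc{\partial_{t_i}\cdot u}{v}
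+\rsc{u}{\partial_{t_i}\cdot v}.
\end{equation}

\subsection{D-finiteness}\label{sec:dfinite}

Let $F\in K[[t,p]]$ be D-finite and non-zero. Choose a basis
$F_1=F,F_2,\dots,F_m$ of the span over $K(p,t)=L(p)$ of its derivatives.
Clearing denominators gives a non-zero $q\in L[p]$ and an integer $h>\deg q$
such that
\begin{equation}\label{eq:system}
q\,\partial\cdot F_i\in\sum_{j=1}^m L[p]_{\le h}\,F_j
\qquad\text{for all $i$ and all }
\partial\in\{\partial_{p_1},\dots,\partial_{p_n},
\partial_{t_1},\dots,\partial_{t_k}\}.
\end{equation}
We denote these two integers by $m_F$ and $h_F$. For $F=0$ we take $m_F=0$
and $q=h_F=1$.

A left ideal of $W_t(t)$ is called D-finite, or of dimension~$0$, if it has
finite codimension over~$L$. Such an ideal is necessarily non-zero.

\section{The Algorithms}\label{sec:alg}

We keep the numbering of~\cite{CMS}. Algorithm~3 takes two D-finite series
$F$ and $G$ in $K[t][[p]]$, although we only need them to be in $K[[t,p]]$.
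Algorithm~1 requires in addition that $F\in K[[p]]$.

Both start by determining Gr\"obner bases of annihilating left ideals: those
of $I_F=\ann_WF$ and $I_G=\ann_WG$ in Algorithm~3, and those of
$J_F=\ann_{W_p}F$ and $I_G$ in Algorithm~1. As in~\cite{CMS}, this
preparatory step is left to known algorithms~\cite{SST,Tsai}. Subtracting
from an operator its remainder modulo the basis defines maps $\rho_F$,
$\rho_G$, $\rho_J$. All that we use about them is that they are
\emph{linear projections} onto $I_F$, $I_G$, $J_F$, respectively, over $L$
for the first two and over $K$ for the third. This holds for any monomial
ordering.

\subsection{Formal scalar products}

Let $E=A[\partial_\ell,\partial_r]$ be the polynomial ring over $A$ in $2k$
central indeterminates $\partial_{\ell_i},\partial_{r_i}$, each of degree~$1$.
For $a$ a monomial of $A$, the monomial
$a\partial_\ell^\beta\partial_r^\gamma$ is a name for
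$\langle\partial_t^\beta\cdot F,a\partial_t^\gamma\cdot G\rangle$.
Coefficients from $L$ stand outside the scalar product, as in the identities
from which \cite[Section~6]{CMS} derives Algorithm~3.

For $P=\sum_\beta a_\beta\partial_t^\beta\in W$ with $a_\beta\in A$, put
\[
P^\ell=\sum_\beta a_\beta^\sadj\,\partial_\ell^\beta,\qquad
P^r=\sum_\beta a_\beta\,\partial_r^\beta .
\]
Both maps are $L$-linear and preserve the degree, and
\begin{equation}\label{eq:move}
(aP)^\ell=P^\ell a^\sadj,\qquad (aP)^r=aP^r\qquad(a\in A).
\end{equation}
For $R=\sum_\gamma f_\gamma(t)\partial_t^\gamma\in W_t(t)$, put
$\widehat R=\sum_\gamma f_\gamma(t)(\partial_\ell+\partial_r)^\gamma\in E$.

\subsection{The main loop}

Each monomial $\alpha$ gives rise to two \emph{rows}. In Algorithm~3, for
$\alpha=a\partial_\ell^\beta\partial_r^\gamma$, they are the elements
\[
\alpha_F=\bigl(\rho_F(a^\sadj\partial_t^\beta)\bigr)^\ell\,\partial_r^\gamma,
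\qquad
\alpha_G=\partial_\ell^\beta\,\bigl(\rho_G(a\partial_t^\gamma)\bigr)^r
\]
of $E$. They are rewritten by the change of variables
$\partial_\ell=\partial_t-\partial_r$, which identifies $\widehat R$
with~$R$, and the variables to be eliminated are $p,\partial_p,\partial_r$.
In Algorithm~1, for $\alpha=a\partial_t^\gamma$, they are the elements
\[
\alpha_F=\bigl(\rho_J(a^\sadj)\bigr)^\sadj\,\partial_t^\gamma,
\qquad
\alpha_G=\rho_G(\alpha)
\]
of $W$, and the variables to be eliminated are $p,\partial_p$. (Reducing by
the adjoint of a Gr\"obner basis, as in~\cite{CMS}, amounts to taking the
adjoint, reducing, and taking the adjoint again.)

\begin{algos}
Start from an empty set $B$. Run through the monomials $\alpha$, in any order
that reaches each of them after finitely many steps, and do the following.
\begin{enumerate}
\item[(a)] Add $\alpha_F$ and $\alpha_G$ to $B$. Bring $B$ to echelon form
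over $L$, for a monomial ordering in which the monomials in $\partial_t$
alone are smaller than all others.
\item[(b)] Find the dimension of the left ideal of $W_t(t)$ generated by
$B\cap W_t(t)$, by computing a Gr\"obner basis of it. Stop if the ideal is
D-finite.
\end{enumerate}
\end{algos}

For $k=1$, step~(b) can simply return any non-zero element of
$B\cap W_t(t)$, which is a Gr\"obner basis of the D-finite ideal that it
generates. By the choice of ordering in~(a), the set $B\cap W_t(t)$ always
spans the operators of $W_t(t)$ that are linear combinations of the rows
added so far.

\section{Termination and Correctness}\label{sec:proof}

\subsection{Statement and outline}

The following is the main theorem of~\cite[Section~7.1]{CMS}, with a degree
bound added. Set
\[
N=m_Fm_G\,(16\,h_Fh_G)^n .
\]

\begin{thm}\label{thm:main}
On any admissible input, each of Algorithms~1 and~3 stops, at the latest when
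it has treated all monomials of degree at most $5N$. It has then determined a
Gr\"obner basis of a non-zero D-finite left ideal of $W_t(t)$. If the scalar
product is well defined, this ideal is contained in
$\ann_{W_t(t)}\rsc FG$.
\end{thm}

Let $X_D\subset E$ be the $L$-span of the elements
\begin{equation}\label{eq:gens}
P^\ell\partial_r^\gamma\quad(P\in I_F,\ \deg P+|\gamma|\le D)
\qquad\text{and}\qquad
\partial_\ell^\beta Q^r\quad(Q\in I_G,\ |\beta|+\deg Q\le D),
\end{equation}
and let $X=\bigcup_DX_D$. For $P=\sum a_\beta\partial_t^\beta$ and
$Q=\sum b_\gamma\partial_t^\gamma$, Eq.~\eqref{eq:move} gives
\[
P^\ell Q^r=\sum_\gamma(b_\gamma^\sadj P)^\ell\,\partial_r^\gamma
=\sum_\beta\partial_\ell^\beta\,(a_\beta^\sadj Q)^r .
\]
As $I_F$ and $I_G$ are left ideals, it follows that
\begin{equation}\label{eq:product}
P^\ell Q^r\in X_D\quad\text{if $\deg P+\deg Q\le D$ and either
$P\in I_F$ or $Q\in I_G$.}
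\end{equation}

We shall show that at most $N$ elements of $E_{\le c}$ can be independent
modulo $X_{5c}$, whatever the value of~$c$. Lemma~\ref{lem:growth} bounds
the room available for bilinear forms, Lemma~\ref{lem:comm} supplies
independent forms, and Proposition~\ref{prop:count} compares the two. The
theorem follows on applying this to the powers of
$\partial_{\ell_i}+\partial_{r_i}$.

\subsection{Growth of a D-finite series}

\begin{lem}\label{lem:growth}
If $F$ is D-finite, then $\dim(W_{\le d}\cdot F)\le m_F\binom{h_Fd+n}{n}$ for
all $d\ge0$.
\end{lem}

\begin{proof}
In the notation of~\eqref{eq:system}, let
$\Gamma_d=q^{-d}\sum_jL[p]_{\le hd}\,F_j$. This $L$-vector space has dimension
at most $m\binom{hd+n}{n}$, and $F\in\Gamma_0$. Since $\deg q<h$,
multiplication by $1$ or by a $p_i$ sends $\Gamma_d$ into $\Gamma_{d+1}$. So
does each derivation $\partial$ in~\eqref{eq:system}, because
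\[
\partial\cdot(fq^{-d}F_j)=q^{-d-1}
\bigl((q\,\partial f-d\,f\,\partial q)\,F_j+f\,q\,\partial\cdot F_j\bigr)
\]
and $\partial$ does not raise degrees in $p$. Hence
$W_{\le d}\cdot F\subset\Gamma_d$.
\end{proof}

\subsection{A commutator argument}

The next lemma does not involve $F$ or $G$.

\begin{lem}\label{lem:comm}
Let $c,d\ge0$, and let $\omega_1,\dots,\omega_s$ be linear forms on $E$ whose
restrictions to $E_{\le c}$ are linearly independent. If
$a_1,\dots,a_s\in A_{\le d}$ satisfy
\[
\sum_{j=1}^s\omega_j(P^\ell a_jQ^r)=0
\qquad\text{for all }P,Q\in W_{\le c+d},
\]
then $a_1=\dots=a_s=0$.
\end{lem}

\begin{proof}
We use induction on $d$, and first show that the $a_j$ lie in $L$. This is
clear for $d=0$. For $d>0$, let $x$ be one of the $p_i$ or
$\partial_{p_i}$, and let $P,Q\in W_{\le c+d-1}$. By~\eqref{eq:move},
\[
P^\ell\,[a_j,x]\,Q^r=P^\ell a_j(xQ)^r-(x^\sadj P)^\ell a_jQ^r .
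\]
Both $xQ$ and $x^\sadj P$ are in $W_{\le c+d}$. So the commutators
$[a_j,x]\in A_{\le d-1}$ satisfy the hypothesis for $d-1$, and they vanish.
This holds for every $x$, whence $a_j\in L$.

The hypothesis now says that the linear form $\sum_ja_j\omega_j$ vanishes on
all products $P^\ell Q^r$ with $P,Q\in W_{\le c+d}$. Every monomial
$a\partial_\ell^\beta\partial_r^\gamma
=(\partial_t^\beta)^\ell(a\partial_t^\gamma)^r$ of $E_{\le c}$ is such a
product. By independence, all $a_j$ are zero.
\end{proof}

\subsection{The dimension count}

\begin{prop}\label{prop:count}
For every $c\ge0$, the image of $E_{\le c}$ in $E/X_{5c}$ has dimension at
most~$N$.
\end{prop}

\begin{proof}
Let $s$ be this dimension. Choose linear forms $\omega_1,\dots,\omega_s$ on
$E$ that vanish on $X_{5c}$ and are independent on $E_{\le c}$. To a tuple
$(a_1,\dots,a_s)\in(A_{\le c})^s$, attach the bilinear form
\[
(P,Q)\longmapsto\sum_j\omega_j(P^\ell a_jQ^r)
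=\sum_j\omega_j\bigl(P^\ell(a_jQ)^r\bigr)
\qquad\text{on }W_{\le2c}\times W_{\le2c}.
\]
By~\eqref{eq:product}, this form vanishes when $P\in I_F$ or $Q\in I_G$. It is
therefore a bilinear form on $(W_{\le2c}\cdot F)\times(W_{\le2c}\cdot G)$. It
depends linearly on the tuple, and Lemma~\ref{lem:comm} with $d=c$ shows that
it is zero only for the zero tuple. Comparing dimensions and using
Lemma~\ref{lem:growth}, we get
\[
s\binom{c+2n}{2n}\le m_Fm_G\binom{2h_Fc+n}{n}\binom{2h_Gc+n}{n}
\le m_Fm_G\,(4h_Fh_G)^n\binom{c+n}{n}^2 ,
\]
where the last step uses $2hc+i\le2h(c+i)$ for $1\le i\le n$. Finally,
\[
\binom{c+n}{n}^2\le\binom{c+n}{n}\binom{c+2n}{n}
=\binom{2n}{n}\binom{c+2n}{2n}\le4^n\binom{c+2n}{2n},
\]
so that $s\le N$.
\end{proof}

\subsection{Termination}

\begin{lem}\label{lem:rows}
Let $R\in W_t(t)$ be such that $\widehat R\in X_D$. In either algorithm, $R$
is a linear combination of the rows of the monomials of degree at most~$D$.
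\end{lem}

\begin{proof}
Consider Algorithm~3 and the generators~\eqref{eq:gens}. For $Q\in I_G$ we
have $Q=\rho_G(Q)$. Expanding the argument of $\rho_G$ in monomials writes
$\partial_\ell^\beta Q^r$ as a combination of rows $\alpha_G$ with
$\deg\alpha\le D$. In the same way, for $P\in I_F$, expanding the argument
in $P=\rho_F(P)$ on the basis $a^\sadj\partial_t^\beta$ writes
$P^\ell\partial_r^\gamma$ as a combination of rows $\alpha_F$ with
$\deg\alpha\le D$.

For Algorithm~1, apply the $L$-linear map $E\to W$ that replaces
$\partial_\ell$ by $0$ and $\partial_r$ by $\partial_t$ in each monomial. It
sends $\widehat R$ to $R$. It sends $\partial_\ell^\beta Q^r$ to $0$ or to
$Q=\rho_G(Q)$, which is a combination of rows $\alpha_G$ as before. It sends
$P^\ell\partial_r^\gamma$ to $a_0^\sadj\partial_t^\gamma$, where $a_0\in A$ is
the part of $P$ free of $\partial_t$. As $F$ does not involve $t$, we have
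$a_0\cdot F=P\cdot F=0$. This is a linear system over $K$ for the
coefficients of $a_0$, so $a_0$ is an $L$-linear combination of elements of
$J_F$ of degree at most $\deg P$. These are fixed by $\rho_J$. Hence
$a_0^\sadj\partial_t^\gamma$ is a combination of rows $\alpha_F$ with
$\deg\alpha\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, termination]
Take $c=N$ in Proposition~\ref{prop:count}. For each $i$, the $N+1$ elements
$(\partial_{\ell_i}+\partial_{r_i})^j$, $0\le j\le N$, are dependent modulo
$X_{5N}$. Thus there is a non-zero operator $R_i$ in $\partial_{t_i}$ alone,
with coefficients in $L$ and of order at most $N$, such that
$\widehat{R_i}\in X_{5N}$.

Suppose that the loop has treated all monomials of degree at most $5N$. By
Lemma~\ref{lem:rows}, the span of $B\cap W_t(t)$ contains $R_1,\dots,R_k$.
Modulo the left ideal that these generate, a monomial $\partial_t^\gamma$
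with some $\gamma_i\ge N$ reduces to monomials of smaller degree. The ideal
in step~(b) therefore has codimension at most $N^k$, and the algorithm stops.
Whenever it stops, step~(b) has produced a Gr\"obner basis of a D-finite,
hence non-zero, ideal.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}, correctness]
Let $\varepsilon$ be the $L$-linear map from $E$ to the fraction field of
$K[[t]]$ that is defined on monomials by
$\varepsilon(a\partial_\ell^\beta\partial_r^\gamma)
=\langle\partial_t^\beta\cdot F,a\partial_t^\gamma\cdot G\rangle$. The two
rules in~\eqref{eq:rules} give, respectively,
\[
\varepsilon(P^\ell Q^r)=\rsc{P\cdot F}{Q\cdot G}\quad(P,Q\in W_{p,t}),
\qquad
\varepsilon(\widehat R)=R\cdot\rsc FG\quad(R\in W_t(t)).
\]
After clearing denominators in $t$, the first identity shows that
$\varepsilon$ vanishes on the generators~\eqref{eq:gens}, and so on~$X$.

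Let $R\in B\cap W_t(t)$. The rows of Algorithm~3 lie in $X$, so in that case
$\widehat R\in X$ and $R\cdot\rsc FG=\varepsilon(\widehat R)=0$. Each row $Z$
of Algorithm~1 satisfies $Z^r\in X$, so in that case $R^r\in X$. Since $F$ is
then free of $t$, we have $R\cdot\rsc FG=\varepsilon(R^r)=0$. In both cases
the annihilator of $\rsc FG$ contains $B\cap W_t(t)$, and with it the left
ideal that this set generates.
\end{proof}

\section{Complements and Conclusions}\label{sec:concl}

\subsection{Running the loop further}

The proof in~\cite{CMS} also considers the set $\mathcal I$ of all operators
of $W_t(t)$ that are linear combinations of rows. What it shows about this
set is recovered in a few lines.

\begin{prop}
The set $\mathcal I$ is a D-finite left ideal. If the stopping test is
ignored, then after finitely many steps $B\cap W_t(t)$ is itself a Gr\"obner
basis of~$\mathcal I$.
\end{prop}

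\begin{proof}
The rows of Algorithm~1 span $J_F^\sadj W+I_G$, which is stable under left
multiplication by $W_t(t)$. The rows of Algorithm~3 span $X$. For $e\in E$,
let $\Delta_ie=\partial e/\partial t_i+(\partial_{\ell_i}+\partial_{r_i})e$,
where the derivative is taken coefficientwise. Then
\[
\Delta_i(P^\ell Q^r)=(\partial_{t_i}P)^\ell Q^r+P^\ell(\partial_{t_i}Q)^r,
\qquad
\Delta_i\widehat R=\widehat{\partial_{t_i}R}.
\]
By the first identity and~\eqref{eq:product}, $X$ is stable under $\Delta_i$.
By the second, $\mathcal I$ is stable under left multiplication
by~$\partial_{t_i}$. So in both cases $\mathcal I$ is a left ideal, and it
contains $R_1,\dots,R_k$.

A finite Gr\"obner basis of $\mathcal I$, for the ordering of step~(a), is a
combination of finitely many rows. It eventually lies in the span of
$B\cap W_t(t)\subset\mathcal I$. As $B$ is in echelon form, its leading
monomials are then leading monomials of elements of $B\cap W_t(t)$.
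\end{proof}

\subsection{The convergence assumption}\label{sec:conv}

Termination required no convergence at all. For correctness, convergence of
the single sum $\rsc FG$ would not be enough. Take $n=k=1$, $w=1-p_1^2$,
$F=\cosh p_1$, and $G=1+p_1/w$. Since $F$ is even and $G-1$ is odd, the sum
$\rsc FG$ has only one non-zero term, equal to~$1$. Now $W_p\cdot G$ contains
successively
\[
1=-\tfrac12\,\partial_{p_1}^2\cdot(wG),\qquad
\frac{p_1}w=G-1,\qquad
\frac1w=1+p_1\frac{p_1}{w},\qquad
\frac2{w^2}=\partial_{p_1}\cdot G+\frac1w .
\]
Hence $G/w=T\cdot G$ for some $T\in W_p$. As
$w=(1-\partial_{p_1}^2)^\sadj\in J_F^\sadj$ and $1-wT\in I_G$, the operator
$1=wT+(1-wT)$ is a combination of rows of monomials free of $\partial_t$.
These rows are themselves free of $\partial_t$, because $\partial_t\in I_G$.
If those monomials are treated first, Algorithm~1 returns the unit ideal,
which does not annihilate~$1$.

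\subsection{Other scalar products and the size of the bound}

The proof of Theorem~\ref{thm:main} uses only bilinearity, the
rules~\eqref{eq:rules}, and the fact that $\sadj$ comes from a
degree-preserving involutive anti-automorphism of $W_p$. It therefore applies
unchanged to any other pairing with these properties, as envisaged
in~\cite[Section~9.1]{CMS}.

The bound $N$ is far from sharp. For $n$-regular graphs, $F$ is the
exponential of a quadratic polynomial and $G=\exp(tg)$ with $g$ of
degree~$n$. One can take $m_F=m_G=h_F=1$ and $h_G=n$, which gives
$N=(16n)^n$, whereas the equations found in~\cite{CM} for $n=2,\dots,7$ have
orders $1,2,2,6,6,20$. Moreover, the bound concerns the first D-finite ideal
encountered. We give no bound on the time needed to reach all
of~$\mathcal I$.

\end{document}
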